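\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cN}{{\cal N}}
\newcommand{\M}{{\cal M}}
\newcommand{\cH}{{\cal H}}
\newcommand{\gG}{\Gamma}
\newcommand{\gve}{\varepsilon}
\newcommand{\gl}{\lambda}
\newcommand{\gt}{\theta}
\newcommand{\gT}{\Theta}
\newcommand{\ls}{\lesssim}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\noindent{\bf \large Optimal Summability of Spectral Triples Constructed from
Fredholm Modules}

\vspace{2ex}
{\small
{\it R\'esum\'e} -- Sur un groupe de croissance polynomiale $r$, tout module de
Fredholm $p$-sommable $F$ est le signe d'un triplet spectral $(p+r)$-sommable.
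Il en va de m\^eme pour les id\'eaux faibles, et cette derni\`ere propri\'et\'e
caract\'erise la croissance polynomiale $r$. Pour un groupe infini de type fini,
de degr\'e de croissance $d$, et pour $p>1$, on peut toujours trouver un triplet
$q$-sommable avec $\sign D-F\in\cL^t$ si et seulement si $q>d$ et
$q\ge p+d\min(1,p/t)$.}

\vspace{2ex}
{\small
{\it Abstract} -- Over a group of polynomial growth $r$, every $p$-summable
Fredholm module $F$ is the sign of a $(p+r)$-summable spectral triple. The same
holds for the weak ideals, where it characterizes polynomial growth $r$. For an
infinite finitely generated group with growth degree $d$, and $p>1$, a
$q$-summable triple with $\sign D-F\in\cL^t$ can always be found if and only if
$q>d$ and $q\ge p+d\min(1,p/t)$. In particular, for $p>d$ no summability is lost
after a compact perturbation of $F$.}

\vspace{2ex}
\noindent{\bf Abridged Version}

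Our starting point is the following result of E.~Schrohe, M.~Walze and
J.-M.~Warzecha [\ref{SWW}, Th\'eor\`eme 2], a finitely summable counterpart of
Connes' lifting theorem [\ref{Connes91}, Th\'eor\`eme 3].\medskip

{\bf Theorem}. {\sl Let $\gG$ have polynomial growth $r$, let $p>1$, and let
$(\C\gG,\cH,F)$ be a $p$-summable {\rm(}resp.\ $(p,\infty)$-summable{\rm)}
Fredholm module. Then $F=\sign D$ for a spectral triple $(\C\gG,\cH,D)$ that is
$q$-summable {\rm(}resp.\ $(q,\infty)$-summable{\rm)} whenever $q>p+r+1$. For
$\gG=\Z^r$ one can have $q>p+r$.}\bigskip

The least possible $q$ is left open in [\ref{SWW}]. We show in Theorem 2 that
$q=p+r$ is attained, for all $p>0$. The bound is optimal for each individual
group: for every nontrivial countable group we determine the pairs $(p,q)$ for
which all modules lift.

So a loss of summability cannot be avoided if the sign is prescribed exactly.
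For index theory, however, $F$ matters only up to compact perturbation, and one
may hope for $q=p$ in that setting. Theorem 3 confirms this hope. Let $\gG$ be
infinite and finitely generated, with growth degree $d$, and let $p>1$. Keeping
the Hilbert space and the representation, the exponents $q$ that can be reached
for every $p$-summable $F$ are exactly the following:
\begin{center}
\begin{tabular}{ll}
$\sign D=F$, or $\sign D-F\in\cL^t$ with $t\le p$: & $q\ge p+d$;\\
$\sign D-F\in\cL^t$ with $p<t<\infty$: & $q\ge p+pd/t$ and $q>d$;\\
$\sign D-F$ compact: & $q\ge p$ and $q>d$.
\end{tabular}
\end{center}

We use Connes' quantum metric, and from [\ref{SWW}] the symmetrization
$A\mapsto A+FAF$. The other ingredients are
\begin{itemize}
\item a lower bound for the number of eigenvalues of $D$ (Proposition 1),
\item a filtration of $\cH$, in the manner of [\ref{Connes89}] and
[\ref{Voiculescu90}], which replaces the nonlinear averaging of [\ref{SWW}], and
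\item a splitting of $F$, scale by scale, into a part of controlled rank and a
small part (Proposition 8). It is modelled on wavelet thresholding and on the
Calder\'on--Zygmund decomposition of Sobolev functions.
\end{itemize}
\bigskip

Throughout, $\gG$ is a countable group acting unitarily on a separable Hilbert
space $\cH$, and $g\in\gG$ also denotes the corresponding operator. A length
function is a subadditive map $L:\gG\to[0,\infty)$ with $L(g^{-1})=L(g)$ and
$L(1)=0$. As in [\ref{SWW}], $\gG$ has {\em polynomial growth $r$} if, for some
length function, the balls $B_\gl=\{L\le\gl\}$ satisfy $|B_\gl|=O(\gl^r)$ as
$\gl\to\infty$. For a finitely generated group this is equivalent to the same
bound for a word length. By Gromov's theorem [\ref{Gromov}] such a group is
virtually nilpotent, and by [\ref{Bass}], [\ref{Guivarch}] its word balls satisfy
$|B_\gl|\asymp\gl^d$, $\gl\ge1$, for an integer $d\le r$, the {\em growth degree}.

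The singular values of a compact operator are written $\mu_0\ge\mu_1\ge\cdots$.
For $0<p<\infty$, $\cL^p$ is the Schatten ideal and $\cL^{(p,\infty)}$ is defined
by $\mu_n=O(n^{-1/p})$. By $\cL^\infty$ we mean the compact operators. A Fredholm
module over $\C\gG$ is given by a symmetry $F=F^*=F^{-1}$ with all $[F,g]$
compact. It is $p$-summable or $(p,\infty)$-summable if these commutators lie in
the corresponding ideal.

A spectral triple over $\C\gG$ is given by a self-adjoint operator $D$ with
compact resolvent such that each $g$ preserves $\dom D$ and $[D,g]$ is bounded.
Let $\cN_D(\gl)$ be the rank of the spectral projection $P_\gl$ of $D$ for
$[-\gl,\gl]$. The triple is $q$-summable, resp.\ $(q,\infty)$-summable, if
$(1+D^2)^{-1/2}$ lies in $\cL^q$, resp.\ $\cL^{(q,\infty)}$. Equivalently,
\begin{equation}\label{count}
\sum_{k\ge0}2^{-qk}\cN_D(2^k)<\infty,\qquad\text{resp.}\quad\cN_D(\gl)=O(\gl^q).
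\end{equation}
The first condition implies $\cN_D(\gl)=o(\gl^q)$. We put $\sign 0=1$, and call
$D$ a {\em lift} of $F$ if $\sign D=F$, and an {\em $\cL^t$-lift} if
$\sign D-F\in\cL^t$.

We first show how the sign of $D$ forces $D$ to have many eigenvalues. Note that
$\ell(g)=\|[D,g]\|$ is a length function.
\bigskip

{\bf 1.~Proposition.} {\sl There is a universal constant $C$ with the following
property. Let $D$ be an $\cL^\infty$-lift of $F$. Let $X\subset\cH$ be a
finite-dimensional subspace, $g\in\gG$, $\Omega\subset\gG$ and $h,\gl>0$. Assume:
\begin{itemize}
\item[{\rm(i)}] there is a linear map $y:X\to\cH$ with $\|y\|\le1/h$ and
$[F,g]y\xi=\xi$ on $X$;
\item[{\rm(ii)}] $\sign D-F$ has at most $\frac14\dim X$ singular values larger
than $h/16$;
\item[{\rm(iii)}] the spaces $\gamma X$, $\gamma\in\Omega$, are mutually
orthogonal;
\item[{\rm(iv)}] $\ell(g)\le h\gl$, and $\ell\le\gl$ on $\Omega$.
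\end{itemize}
Then $\cN_D(16C\gl)\ge\frac38|\Omega|\dim X$.}
\bigskip

{\em Proof.} Put $\Phi=\sign D$. We claim that, for all $\gamma\in\gG$ and
$\Lambda>0$,
\begin{equation}\label{offdiag}
\|(1-P_{2\Lambda})\gamma P_\Lambda\|\le C\ell(\gamma)/\Lambda,\qquad
\|(1-P_{2\Lambda})[\Phi,\gamma]\|\le C\ell(\gamma)/\Lambda.
\end{equation}
If $\varphi'\in C_c^\infty(\R)$, Fourier inversion and
$\|[e^{i\tau D},\gamma]\|\le|\tau|\ell(\gamma)$ give
$\|[\varphi(D/\Lambda),\gamma]\|\le C_\varphi\ell(\gamma)/\Lambda$. For the first
estimate take $\varphi=1$ on $[-1,1]$, with support in $[-2,2]$. For the second
take $\varphi=\sign$ outside $[-1,1]$. Then $\Phi-\varphi(D/\Lambda)$ is
supported under $P_\Lambda$, so its contribution is bounded by the first
estimate.

By (ii), $\Phi-F=K_1+K_2$ with $\|K_1\|\le h/16$ and $\rank K_2\le\frac14\dim X$.
The kernel $X'\subset X$ of $[K_2,g]y$ has dimension at least $\frac12\dim X$. A
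unit vector $\xi\in X'$ satisfies $\xi=[\Phi,g]y\xi-[K_1,g]y\xi$. With
$\Lambda=4C\gl$, (\ref{offdiag}) gives
$\|(1-P_{2\Lambda})\xi\|\le\frac14+\frac18$, and then
$$\|(1-P_{4\Lambda})\gamma\xi\|\le\tfrac18+\tfrac38=\tfrac12\qquad
(\gamma\in\Omega).$$
Thus $\|P_{4\Lambda}\gamma\xi\|^2\ge\frac34$. Sum over $\gamma\in\Omega$ and over
an orthonormal basis of $X'$, using (iii). $\square$
\bigskip

Obstructions to finitely summable spectral triples go back to Connes
[\ref{Connes89}] and Voiculescu [\ref{Voiculescu90}]. On the logarithmic scale
there is no loss in lifting: Goffeng, Rennie and Usachev [\ref{GRU}, Theorem 5]
extended Connes' theorem to the ideals ${\rm Li}_s$, $0<s\le1$. Recently Deeley,
Goffeng and Lorenzo [\ref{DGL}, Theorem 7] proved that, for a finitely generated
nilpotent group acting on a finite CW-complex, every $K$-homology class of the
crossed product has a finitely summable unbounded representative. That result
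concerns classes and does not keep a given module. For the lifting of a given
$p$-summable module we know of no bound better than that of [\ref{SWW}].\medskip

Here are our two results.
\bigskip

{\bf 2.~Theorem.} {\sl Let $\gG\ne\{1\}$ be a countable group, let $p,q>0$, and
put $r=q-p$.
\begin{itemize}
\item[{\rm(a)}] Every $(p,\infty)$-summable Fredholm module over $\C\gG$ has a
$(q,\infty)$-summable lift if and only if $\gG$ has polynomial growth $r$.
\item[{\rm(b)}] Every $p$-summable Fredholm module over $\C\gG$ has a
$q$-summable lift if and only if every finitely generated subgroup of $\gG$ has
polynomial growth $r$.
\end{itemize}}
\bigskip

{\bf 3.~Theorem.} {\sl Let $\gG$ be an infinite finitely generated group of
polynomial growth, with growth degree $d$. Let $1<p<\infty$, $0<t\le\infty$ and
$q>0$. Every $p$-summable Fredholm module over $\C\gG$ has a $q$-summable
$\cL^t$-lift if and only if
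$$q>d\qquad\text{and}\qquad q\ge p+d\min(1,p/t).$$
In particular, if $p>d$, every $p$-summable Fredholm module is a compact
perturbation of the sign of a $p$-summable spectral triple.}
\bigskip

In both cases we construct a positive operator $A$, which need not commute with
the desired sign, and then symmetrize it. The device is that of [\ref{SWW}]; we
give it in terms of quadratic forms.
\bigskip

{\bf 4.~Proposition.} {\sl Let $F$ be a symmetry, $S$ a symmetric generating set
of $\gG$, and $A\ge1$ a self-adjoint operator with compact inverse. Suppose that
\begin{itemize}
\item[] {\rm(A1)}\quad each $s\in S$ preserves $\dom A$, and $[A,s]$ is bounded;
\item[] {\rm(A2)}\quad $\ran[F,s]\subset\dom A$ for $s\in S$;
\item[] {\rm(A3)}\quad $\dom A\cap F\dom A$ is dense.
\end{itemize}
Then $F$ has a lift $D$ with $\cN_D\le\cN_A$, and all $[|D|,g]$ are bounded.}
\bigskip

{\em Proof.} For a positive self-adjoint operator, (A1) is equivalent to saying
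that each $s\in S$ preserves the form domain and changes the form by
$O(\|\xi\|^2)$. The form $\|A^{1/2}\xi\|^2+\|A^{1/2}F\xi\|^2$ is closed, densely
defined and $F$-invariant. Its operator $T\ge1$ commutes with $F$, and
$\cN_T\le\cN_A$ by the min-max principle.

By (A2) and the closed graph theorem, $A[F,s]$ is bounded. Since
$Fs\xi=sF\xi+[F,s]\xi$, the form domain of $T$ is invariant under $s$, and
$$\|A^{1/2}Fs\xi\|^2=\|A^{1/2}sF\xi\|^2+O(\|\xi\|^2)
=\|A^{1/2}F\xi\|^2+O(\|\xi\|^2).$$
So $T$ satisfies (A1). As $F[F,s]=-[F,s]F$, the range of $[F,s]$ lies in
$\dom A\cap F\dom A\subset\dom T$, and $T[F,s]$ is bounded. Put $D=TF$. Then
$|D|=T$, and $[D,s]=T[F,s]+[T,s]F$ is bounded. $\square$
\bigskip

{\em Proof of Theorem 2: sufficiency.} Write $\gG=\{g_1,g_2,\ldots\}$ and form
Connes' quantum metric
$$G=G_0+\sum_kc_k[F,g_k][F,g_k]^*.$$
Here $G_0\in\cL^{p/2}$ is positive, injective and commutes with $F$. The $c_k>0$
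are so small that the series converges in the quasi-Banach ideal
$\cL^{(p/2,\infty)}$ in case (a), and $\cL^{p/2}$ in case (b). Since $G$ commutes
with $F$, there is an orthonormal basis $(\xi_i)$ of common eigenvectors. Write
$G\xi_i=\gl_i^{-2}\xi_i$ with $\gl_i>0$, and $\nu(\gl)=\#\{i:\gl_i\le\gl\}$.

Let $L$ be any length function with finite balls, and let $\Pi_n$ be the
projection onto
$$V_n={\rm span}\,\{g\xi_i:\ L(g)+\gl_i\le n\},\qquad n=0,1,2,\ldots.$$
Put $A=\sum_{n\ge1}n(\Pi_n-\Pi_{n-1})$. If $m=\lceil L(g)\rceil$, then
$g^{\pm1}V_n\subset V_{n+m}$. Hence the block matrix of $g$ with respect to the
eigenspaces of $A$ is supported on the diagonals $-m,\ldots,m$, each of norm at
most one. This gives (A1). Condition (A3) holds because
$\xi_i\in V_{\lceil\gl_i\rceil}$. For the same reason
$$\sum_{n\ge1}n^2\|(\Pi_n-\Pi_{n-1})\xi\|^2=\sum_{n\ge0}(2n+1)\|(1-\Pi_n)\xi\|^2
\le\sum_i\lceil\gl_i\rceil^2|\langle\xi,\xi_i\rangle|^2 .$$
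So $\ran G^{1/2}\subset\dom A$. The inequality $c_k[F,g_k][F,g_k]^*\le G$ implies
$\ran[F,g_k]\subset\ran G^{1/2}$, and (A2) follows. Proposition 4 yields a lift
with
\begin{equation}\label{product}
\cN_D(n)\le\dim V_n\le|B_n|\,\nu(n).
\end{equation}
In case (a), $\nu(n)=O(n^p)$, and we take $L$ with $|B_n|=O(n^r)$.

In case (b), $\sum_k2^{-pk}\nu(2^k)<\infty$. Choose $a_k$ increasing to infinity
such that $\sum_ka_k2^{-pk}\nu(2^k)<\infty$. The sets
$S_m=\{1,g_1^{\pm1},\ldots,g_m^{\pm1}\}$ satisfy $|S_m^n|\le C_mn^r$ for $n\ge1$.
Choose integers $0\le k_1<k_2<\cdots$ with $a_{k_m}\ge C_m$, and let $L$ be the
weighted word length in which $g_m^{\pm1}$ has weight $2^{k_m}$. For
$k_m\le k<k_{m+1}$ we have $B_{2^k}\subset S_m^{2^k}$, so
$|B_{2^k}|\le a_k2^{rk}$. Now (\ref{product}) and (\ref{count}) show that $D$ is
$(p+r)$-summable.
\medskip

{\em Necessity.} For $\phi:\gG\to[0,1]$ let $F_\phi$ act on $\ell^2(\gG,\C^2)$,
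equipped with the left regular representation, as multiplication by
$$\begin{pmatrix}0&e^{-i\phi(x)}\\ e^{i\phi(x)}&0\end{pmatrix}.$$
At the point $x$, the operator $[F_\phi,g]g^{-1}$ multiplies by a unitary matrix
times a scalar lying between $\frac12|\phi(x)-\phi(g^{-1}x)|$ and
$|\phi(x)-\phi(g^{-1}x)|$.

Let $\phi_k$ equal $2^{-k}$ at $1$ and $0$ elsewhere. Let $F$ be the direct sum,
over $k\ge0$, of $m_k$ copies of $F_{\phi_k}$. It is $(p,\infty)$-summable if
$m_k=O(2^{pk})$, and $p$-summable if $\sum m_k2^{-pk}<\infty$. Let $D$ be a lift,
and fix $g\ne1$ and $c\ge1+2\ell(g)$. Apply Proposition 1 with $h=2^{-k-1}$,
$\gl=c2^k$, and with $X$ the space of functions supported at $1$ in the $m_k$
copies. This gives
\begin{equation}\label{lower}
\cN_D(16Cc2^k)\ge\tfrac34\,m_k\,\#\{\gamma:\ell(\gamma)\le c2^k\}.
\end{equation}

For (a) take $m_k=\lceil2^{pk}\rceil$. If $D$ is $(q,\infty)$-summable, then
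(\ref{lower}) shows that $\gG$ has polynomial growth $r$ with respect to $\ell$.

For (b), suppose that $S\ni1$ is finite and symmetric and that $|S^n|$ is not
$O(n^r)$. Choose $k_1<k_2<\cdots$ with $|S^{2^{k_i}}|\ge i^22^{rk_i}$. Put
$m_{k_i}=\lceil i^{-2}2^{pk_i}\rceil$, and $m_k=0$ for the other $k$. Then $F$ is
$p$-summable. For any lift $D$, use (\ref{lower}) with $c$ also larger than
$\max_S\ell$. We get $\cN_D(16Cc2^{k_i})\ge\frac342^{qk_i}$, so $D$ is not
$q$-summable. $\square$
\bigskip

From now on $\gG$ is as in Theorem 3. Fix a normal torsion-free nilpotent
subgroup $\gG_0$ of finite index, and finite symmetric generating sets
$S_0\subset S$ of $\gG_0$ and $\gG$. The length $|g|$ and the balls $B_\gl$ refer
to $S$. The constants implied by $\ls$ and $\asymp$ may depend on the fixed data,
but not on scales, ranks or running indices.
\bigskip

{\em Proof of Theorem 3: necessity.} First take $F=1$ on $\ell^2(\gG)$, and let
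$D$ be any spectral triple on this space. For large $\gl$ we have
$\|(1-P_\gl)\delta_1\|\le\frac14$. By (\ref{offdiag}),
$\|(1-P_{2\gl})\delta_\gamma\|\le\frac12$ whenever $|\gamma|$ is at most a small
fixed multiple of $\gl$. Hence $\cN_D(2\gl)\gtrsim\gl^d$, and $q$-summability
forces $q>d$.

Now suppose that $d<q<p+d\min(1,p/t)$. Choose $\sigma\in[0,1)$ with
$q<p+\sigma d$, such that $\sigma t<p$ if $t<\infty$, and $\sigma=0$ if
$t=\infty$. For $k\ge1$ put
$$r_k=2^{(1-\sigma)k},\qquad\phi_k(x)=2^{-k}\max(r_k-|x|,0),\qquad
m_k=\lceil k^{-2}2^{pk}r_k^{-d}\rceil .$$
Since $p>(1-\sigma)d$, we have $m_kr_k^d\asymp k^{-2}2^{pk}$. For $s\in S$ the
commutator $[F_{\phi_k},s]$ has norm at most $2^{-k}$ and rank $\ls r_k^d$. So
the direct sum $F$ of $m_k$ copies of each $F_{\phi_k}$ is $p$-summable.

Let $D$ be an $\cL^t$-lift of $F$, and let $k$ be large. Let $X$ consist of the
functions supported in $B_{r_k/2}$ in the $m_k$ copies, so that
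$\dim X\asymp k^{-2}2^{pk}$. Take $g$ with $|g|=\lceil2r_k\rceil$. Then
$\phi_k(g^{-1}x)=0$ on $B_{r_k/2}$, and condition (i) of Proposition 1 holds with
$h=2^{-\sigma k}/4$. The number of singular values of $\sign D-F$ above $h/16$ is
$O(2^{\sigma tk})$ if $t<\infty$, and $O(1)$ if $t=\infty$. So (ii) holds.

Let $\Omega\subset B_{2^k}$ be maximal such that the sets $\gamma B_{r_k/2}$,
$\gamma\in\Omega$, are disjoint. Then (iii) holds, and
$|\Omega|\gtrsim2^{\sigma dk}$ because the sets $\gamma B_{r_k}$ cover $B_{2^k}$.
Finally (iv) holds with $\gl=12(1+\max_S\ell)2^k$. We obtain
$\cN_D(16C\gl)\gtrsim k^{-2}2^{(p+\sigma d)k}$, so $D$ is not $q$-summable.
\medskip

{\em Sufficiency: preliminaries.} If $q\ge p+d$, Theorem 2 applies. Otherwise
$t>p$, and we may replace $p$ by $q/(1+d/t)$, which lies in $[p,t)$. We therefore
assume
$$\gt=p/t\in[0,1),\qquad q=p+\gt d>d .$$
Fix $\gve\in(0,1)$ and an integer $N\ge2d+2$ such that
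\begin{equation}\label{param}
\kappa:=q-d-\gve-3(d+3)/N>0,\qquad\text{and}\quad(p-\gve)(1-\gve)>d\ \text{ if }\
\gt=0.
\end{equation}

For a bounded operator $x$ put $\alpha_gx=gxg^{-1}$ and $\nabla_gx=\alpha_gx-x$.
A {\em difference of order $|\partial|=j\ge0$} is a product
$\partial=\nabla_{s_1}\cdots\nabla_{s_j}$ with $s_1,\ldots,s_{j-1}\in S_0$ and
$s_j\in S$. It is {\em inner} if all the $s_i$ lie in $S_0$. For $R\ge1$ set
$$\|x\|_R=\max_{\partial\text{ inner},\,|\partial|\le N}R^{|\partial|}\|\partial x\|,
\qquad\|x\|'_R=\max_{|\partial|\le N+1}R^{|\partial|}\|\partial x\|.$$
These norms increase with $R$. Both $\|x\|_R$ and $R\|\nabla_sx\|_R$, $s\in S$,
are at most $\|x\|'_R$.

Iterating $\nabla_s(xy)=\nabla_sx\,y+x\nabla_sy+\nabla_sx\nabla_sy$ gives the
Leibniz rule: $\partial(xy)$ is a sum of $3^j$ terms $\partial'x\,\partial''y$,
where $\partial',\partial''$ are subwords of $\partial$ with
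$|\partial'|+|\partial''|\ge j$. Hence both norms are submultiplicative up to a
constant. The terms with $|\partial''|=j$ add up to
$\alpha_{s_1\cdots s_j}(x)\,\partial y$.

Let $x=x^*$ satisfy $\|x\|_R\ls1$, and let $U(x)=(x-i)(x+i)^{-1}$. Apply the
Leibniz rule to $(x\pm i)(x\pm i)^{-1}=1$. Induction on the order gives
$\|(x\pm i)^{-1}\|_R\ls1$. Next apply it to $U^{\pm1}U^{a}$. Since
$\alpha_g(U)$ is unitary, induction gives
$R^{|\partial|}\|\partial U^a\|\ls(1+|a|)^{|\partial|}$ for $a\in\Z$. On a
compact interval, a smooth function $f$ is a series $\sum_ac_aU^a$ with rapidly
decreasing coefficients. Consequently
\begin{equation}\label{calculus}
\|U(x)^a\|_R\ls(1+|a|)^{N+1},\qquad\|f(x)\|_R\ls1 .
\end{equation}
The same holds with $\|\cdot\|'_R$ in hypothesis and conclusion.

Similarly, on the square of a compact interval $I$ we can expand the divided
difference of $f$ as $\sum_{a,b\in\Z}c_{ab}\,U^a\otimes U^b$, with $c_{ab}$
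rapidly decreasing. For self-adjoint $x,y$ with spectra in $I$ we then have the
double operator integral formula (cf.\ [\ref{BS03}])
\begin{equation}\label{doi}
f(x)-f(y)=\sum_{a,b}c_{ab}\,U(x)^a(x-y)U(y)^b .
\end{equation}
For finite spectra this is checked between spectral projections, and the general
case follows by norm continuity.
\bigskip

{\bf 5.~Lemma.} {\sl There are $C_0\ge1$ and probability measures $\rho_R$ on
$\gG$, $R\ge1$, with $\rho_1=\delta_1$, such that for $|\partial|\le2N+1$
$${\rm supp}\,\partial\rho_R\subset B_{C_0R},\qquad
\|\partial\rho_R\|_{\ell^1}\ls R^{-|\partial|}.$$
Here differences of measures are formed with left translations.}
\bigskip

{\em Proof.} By Malcev's theorem $\gG_0$ is a lattice in a simply connected
nilpotent Lie group. Take exponential coordinates $x_i$ adapted to the lower
central series, with weights $w_i$. On $\gG_0$ one has
$1+|g|\asymp1+\max_i|x_i(g)|^{1/w_i}$, see [\ref{Guivarch}]. So we can fix
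$0\le\psi\in C_c^\infty$ such that $\psi_R(x)=\psi((R^{-w_i}x_i)_i)$ equals $1$
on $B_R\cap\gG_0$ for all $R\ge1$. Its support meets $\gG_0$ in a subset of a
ball of radius $O(R)$.

By the Campbell--Hausdorff formula, the coefficient of $\partial/\partial x_i$ in
a right-invariant vector field is a polynomial of weighted degree at most
$w_i-1$. Hence $j$-fold derivatives of $\psi_R$ along such fields are uniformly
$O(R^{-j})$. A $j$-fold left difference along elements of a fixed finite set is
an average of translates of such derivatives, with the fields in a bounded set.
So it is $O(R^{-j})$ too. Restrict $\psi_R$ to $\gG_0$ and divide by its sum,
which is $\asymp R^d$. We obtain a probability measure $\rho_R^0$ whose $j$-fold
differences along a fixed finite subset of $\gG_0$ have $\ell^1$-norm
$O(R^{-j})$.

For $R>1$ let $\rho_R$ be the mean of $\delta_\tau*\rho_R^0$ over a set of
representatives $\tau$ of $\gG/\gG_0$. For $s\in S$ write $s\tau=\tau'g_\tau$
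with $g_\tau\in\gG_0$; the map $\tau\mapsto\tau'$ permutes the representatives.
So $\nabla_s\rho_R$ is the mean of $\delta_{\tau'}*\nabla_{g_\tau}\rho^0_R$. For
$s\in S_0$ we have
$\nabla_s(\delta_\tau*\,\cdot\,)=\delta_\tau*\nabla_{\tau^{-1}s\tau}(\cdot)$, and
$\tau^{-1}s\tau\in\gG_0$. The estimates follow; for $R=1$ they are trivial.
$\square$
\bigskip

Let $\M_Rx=\sum_g\rho_R(g)\alpha_gx$. Fix a smooth $\chi:\R\to[0,1]$ vanishing on
$(-\infty,\frac12]$, with $\chi(1)=1$. For a projection $E$ of finite rank put
$$Q(E,R)=\chi(\M_RE).$$
We say that $E$ {\em absorbs $y$ on $B_\gl$ with error $\eta$} if
$\|(1-E)\alpha_gy\|\le\eta$ for all $g\in B_\gl$. Every larger projection then
does the same.
\bigskip

{\bf 6.~Lemma.} {\sl The operator $Q=Q(E,R)$ satisfies $0\le Q\le1$,
$\rank Q\le2\rank E$ and $\|Q\|'_R\ls1$. If $E$ absorbs $y$ on $B_{C_0R}$ with
error $\eta$, then
$$\|(\partial(1-Q))\,y\|\ls R^{-|\partial|}\eta\qquad(0\le|\partial|\le N+1).$$
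The constants do not depend on $E$, $R$, $y$ or $\eta$.}
\bigskip

{\em Proof.} The positive contraction $\M_RE$ has trace $\rank E$, which bounds
$\rank Q$. Lemma 5 gives $\|\M_RE\|'_R\ls1$, so (\ref{calculus}) applies. Write
$1-\chi(x)=\chi_1(x)(1-x)$ with $\chi_1$ smooth. Then
$1-Q=\chi_1(\M_RE)\,\M_R(1-E)$. By Lemma 5,
$$\|(\partial''\M_R(1-E))\,y\|\le\sum_g|\partial''\rho_R(g)|\,
\|(1-E)\alpha_{g^{-1}}y\|\ls R^{-|\partial''|}\eta,$$
and the Leibniz rule completes the proof. $\square$
\bigskip

Absorbing projections come from piecewise polynomial approximation, an idea that
goes back to Birman and Solomyak [\ref{BS67}]. On compact operators we use the
normalized Ky Fan norms $\|x\|_{(n)}=\frac1n\sum_{i<n}\mu_i(x)$. They satisfy
$\mu_n(x)\le\|x\|_{(n)}\le\|x\|$ and $\|yxz\|_{(n)}\le\|y\|\|x\|_{(n)}\|z\|$.
\bigskip

{\bf 7.~Lemma.} {\sl Let $1\le R\le\gl$, let $n\ge1$, and let $x$ be compact.
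\begin{itemize}
\item[{\rm(a)}] If $\|x\|_R\le1$, $\rank x\le n$ and $0<\delta\le1$, then a
projection of rank $\ls n\,\delta^{-d}(\gl/R)^d$ absorbs $x$ on $B_\gl$ with
error $\delta^N$.
\item[{\rm(b)}] If $R^{|\partial|}\|\partial x\|_{(n)}\le1$ for all inner
$\partial$ with $|\partial|\le N$, then a projection of rank $\ls n(\gl/R)^d$
absorbs $x$ on $B_\gl$ with error $\ls1$.
\end{itemize}}

{\em Proof.} The ball $B_\gl$ is covered by $\ls(\gl/R)^d$ sets $\gamma B_R$. If
$E$ works on $B_R$, the supremum of the corresponding $\alpha_\gamma E$ works on
$B_\gl$. So let $\gl=R$.

Use the operator norm in (a) and the norm $\|\cdot\|_{(n)}$ in (b). We claim
that, for $0<\delta\le1$, all $\alpha_gx$ with $g\in B_R$ lie within $\delta^N$
of a space $X(\delta)$ spanned by $\ls\delta^{-d}$ translates $\alpha_\gamma x$.
If $\delta R<1$, take all $\gamma\in B_R$. Otherwise each $g\in B_R$ can be
written as $\gamma s_1\cdots s_m$, with $s_i\in S_0$, $m\le\delta R$, and
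$\gamma$ in a fixed set of $\ls\delta^{-d}$ elements. Expanding
$\prod_i(1+\nabla_{s_i})$ gives Taylor's formula
$$\alpha_{s_1\cdots s_m}=\sum_{j<N}\ \sum_{i_1<\cdots<i_j}
\nabla_{s_{i_1}}\cdots\nabla_{s_{i_j}}+\sum_{i_1<\cdots<i_N}
\alpha_{s_1\cdots s_{i_1-1}}\nabla_{s_{i_1}}\cdots\nabla_{s_{i_N}}.$$
Applied to $x$, the last sum has norm at most $m^NR^{-N}\le\delta^N$. The first
lies in the span of the $\alpha_wx$, $w\in B_N$. This proves the claim. For (a),
project onto the sum of the ranges of the spanning translates.

For (b), put $X_0=X(1)$ and $X_m=X(2^{-m})+X(2^{1-m})$ for $m\ge1$. Then
$\dim X_m\ls2^{md}$. By telescoping, each $\alpha_gx$, $g\in B_R$, is a sum
$\sum_mx_m$ with $x_m\in X_m$ and $\|x_m\|_{(n)}\ls2^{-mN}$. Choose an Auerbach
basis of $X_m$, that is, a basis of unit vectors whose coordinate functionals
have norm one. Each basis element has at most $n2^{-m(d+1)}$ singular values
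larger than $2^{m(d+1)}$. Let $E$ project onto the span of the corresponding left
singular vectors, for all basis elements and all $m$. Then
$$\rank E\ls\sum_m2^{md}\,n2^{-m(d+1)}\ls n,\qquad
\|(1-E)\alpha_gx\|\ls\sum_m2^{md}2^{-mN}2^{m(d+1)}\ls1.\quad\square$$
\medskip

Now let $F$ be $p$-summable. We attach to it scales $R_k$ and ranks $n_k$,
$k\ge0$. Put
$$R_k=2^{(1-\gt)k}.$$
The sequence $\omega(n)=\max_{s\in S}\|\nabla_sF\|_{(n)}$ is nonincreasing. It
lies in $\ell^p$ by Hardy's inequality, since $p>1$. Hence, for each fixed $h>0$,
$$\sum_k2^{-pk}\min\{n\ge1:\omega(n)\le h2^{-k}\}<\infty .$$
The sum remains finite if $h$ is replaced by a sequence $h_k\in(0,1]$ that tends
to zero slowly enough. Convolve the resulting terms with $2^{-\gve|k|}$, call the
result $\beta_k$, and put $n_k=\lceil2^{pk}\beta_k\rceil$. Then
\begin{equation}\label{ranks}
\omega(n_k)\le h_k2^{-k},\qquad n_k\asymp2^{pk}\beta_k,\qquad
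\sum_k\beta_k<\infty,\qquad\beta_j\le2^{\gve|j-k|}\beta_k .
\end{equation}
The next proposition produces the sign of $D$.
\bigskip

{\bf 8.~Proposition.} {\sl There is a symmetry $\Phi$ with $\Phi-F\in\cL^t$ such
that, for each $s\in S$,
$$\nabla_s\Phi=\sum_{k\ge0}2^{-k}u_k,\qquad\|u_k\|\ls1,$$
and for each $k$ and $0<\delta\le1$ there is an operator $u_{k,\delta}$ with
$$\|u_k-u_{k,\delta}\|\ls\delta^N,\qquad\|u_{k,\delta}\|_{R_k}\ls1,\qquad
\rank u_{k,\delta}\ls\delta^{-3}n_k .$$}

{\em Proof. Step 1: the small parts.} Let $F_k=\M_{R_k}F$ and
$\Delta_k=F_{k+1}-F_k$. Then $F_0=F$ and $\|F_k\|'_{R_k}\ls1$. The operator
$\partial\Delta_k$ is the integral of $\alpha_gF$ against a measure of total mass
zero, and $\|\alpha_gF-F\|_{(n)}\le|g|\omega(n)$. So Lemma 5 gives, for all $k,m$
and $|\partial|\le2N+1$,
\begin{equation}\label{poincare}
R_k^{|\partial|}\|\partial\Delta_k\|_{(n_m)}\ls R_kh_m2^{-m}.
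\end{equation}
The same bound holds for $\partial F_k$ if $|\partial|\ge1$.

We choose projections $e_k$ of rank $\ls n_k$ recursively, and set
$$Y_k=1-Q(e_k,R_k),\qquad W_k=Y_k\Delta_kY_k .$$
Whatever $e_k$ is, Lemma 6 and the Leibniz rule show that (\ref{poincare}) holds
for $W_k$ in place of $\Delta_k$ when $|\partial|\le N$. We require $e_k$ to
absorb on $B_{C_0R_k}$, with error $\ls R_kh_k2^{-k}$, the operators
$$R_k^{|\partial|}\partial\Delta_k\quad(0\le|\partial|\le N+1),\qquad
R_k^{|\partial|}\partial F_k\quad(1\le|\partial|\le N+1).$$
By (\ref{poincare}) with $m=k$ and Lemma 7(b), this costs rank $\ls n_k$.

If $\gt=0$, we also require $e_k$ to absorb each $W_j$, $j<k$, on $B_{C_0R_k}$
with error $\ls2^{-\gve(k-j)}$. For this use (\ref{poincare}) for $W_j$ with
$m=j+\lfloor\gve(k-j)\rfloor$, and Lemma 7(b). By (\ref{ranks}) the cost in rank
is
$$\ls n_m2^{(k-j)d}\ls n_k\,2^{-((p-\gve)(1-\gve)-d)(k-j)} .$$
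By (\ref{param}), the sum over $j<k$ is $\ls n_k$.

Lemma 6 and the Leibniz rule now give, for $s\in S$,
\begin{equation}\label{small}
\|Y_k\Delta_k\|'_{R_k}+\|W_k\|'_{R_k}\ls h_k2^{-\gt k},\qquad
\|\nabla_sW_k\|_{R_k}+\|Y_k\nabla_sF_k\|_{R_k}\ls2^{-k}.
\end{equation}
Moreover $1-Y_k$ and $\Delta_k-W_k$ have rank $\ls n_k$.

\smallskip
{\em Step 2: $W=\sum_kW_k$ converges in norm and lies in $\cL^t$.} The $W_k$ are
compact and self-adjoint. If $\gt>0$, convergence follows from (\ref{small}), and
$$\mu_{n_m}(W)\le\sum_{k<m}\|W_k\|_{(n_m)}+\sum_{k\ge m}\|W_k\|
\ls\sum_{k<m}R_k2^{-m}+\sum_{k\ge m}2^{-\gt k}\ls2^{-\gt m}.$$
Since $\gt t=p$ and $\sum_mn_{m+1}2^{-pm}<\infty$, we get $W\in\cL^t$.

If $\gt=0$, then $\|Y_kW_j\|\ls2^{-\gve(k-j)}$ for $j<k$. Hence
$\|W_kW_j\|\ls\min(h_k,2^{-\gve(k-j)})$ for $j\le k$. The Cotlar--Stein lemma
bounds the norm of a finite sum of the $W_k$ by $\sup_k\sum_j\|W_kW_j\|^{1/2}$,
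taken over the indices involved. Thus
$\|\sum_{k=K}^{K'}W_k\|\ls\sup_{k\ge K}h_k^{1/4}$, which tends to zero as
$K\to\infty$. So the series converges in norm to a compact operator.

\smallskip
{\em Step 3: the symmetry.} The operator $F+W$ is self-adjoint and Fredholm. Add
the projection onto its kernel to $W_0$. This changes only the constants above,
and makes $F+W$ invertible. Put
$$J_k=F_k+\sum_{j\ge k}W_j .$$
Then $\|J_k\|'_{R_k}\ls1$: use Step 2 in order zero, and (\ref{small}) with the
geometric growth of $R_j$ in positive order. In particular
$\|\alpha_sJ_k\|_{R_k}\ls1$ for $s\in S$. Also $J_{k+1}-J_k=\Delta_k-W_k$ has
rank $\ls n_k$.

Let $I$ be a compact interval containing $\pm1$ and the spectra of all $J_k$.
Choose a smooth $f$ that agrees with $\sign$ at $\pm1$ and on the spectrum of
$J_0=F+W$. Then $\Phi=f(J_0)$ is a symmetry, and $\Phi-F=f(J_0)-f(F)$ lies in
$\cL^t$ by (\ref{doi}).

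Fix $s\in S$. Put $z_0=\nabla_sJ_0$, and
$z_k=Y_k\nabla_sF_k+\sum_{j\ge k}\nabla_sW_j$ for $k\ge1$. By (\ref{small}),
$\|z_k\|_{R_k}\ls2^{-k}$. Since $z_k-\nabla_sJ_k$ has rank $\ls n_k$, so has
$z_k-z_{k+1}$. Define
$$v_k^{ab}=U(\alpha_sJ_k)^a\,z_k\,U(J_k)^b .$$
The resolvent identity and telescoping give
$\rank(U(x)^a-U(y)^a)\le|a|\rank(x-y)$. Together with (\ref{calculus}) this shows
$$\|v_k^{ab}\|_{R_k}\ls2^{-k}(1+|a|+|b|)^{2N+2},\qquad
\rank(v_k^{ab}-v_{k+1}^{ab})\ls(1+|a|+|b|)\,n_k .$$
By (\ref{doi}), $\nabla_s\Phi=\sum c_{ab}v_0^{ab}$. We may therefore take
$$u_k=2^k\sum_{a,b}c_{ab}\,(v_k^{ab}-v_{k+1}^{ab}),$$
and for $u_{k,\delta}$ the partial sum over $|a|+|b|\le1/\delta$. The required
estimates follow from the rapid decrease of $c_{ab}$. $\square$
\bigskip

{\em End of the proof of Theorem 3.} It remains to construct a $q$-summable lift
of $\Phi$. Let $\xi_0,\xi_1,\ldots$ be an orthonormal basis of eigenvectors of
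$\Phi$, and let $k_0\ge1$ be an integer to be fixed. We choose finite rank
projections $E_l$, $l\ge0$, recursively, and put $Q_l=Q(E_l,2^l)$. We require
$E_l$ to absorb on $B_{C_02^l}$, for every $s\in S$:
\begin{itemize}
\item[] (E1)\quad the projections onto $\C\xi_i$, $i\le l$, with error $0$;
\item[] (E2)\quad $u_mu_i^*$, for $0\le i\le l$ and $i\le m\le2l-i$, with error
$\ls2^{-3(l-i)}$;
\item[] (E3)\quad $Q_j$ and $2^j\nabla_sQ_j$, for $j\le l-k_0$, with error
$\ls2^{-(l-j)}$.
\end{itemize}

We count the rank needed. Condition (E1) costs
$\ls(l+1)2^{ld}\ls\beta_l2^{lq}$. For a pair $(i,m)$ in (E2), take
$\delta^N=2^{-3(l-i)}$ and apply Lemma 7(a) to $u_{m,\delta}u_{i,\delta}^*$ at
the scale $R_i\le R_m$. Since $n_iR_i^{-d}\asymp\beta_i2^{i(q-d)}$, the cost is
$$\ls n_i\,\delta^{-d-3}(2^l/R_i)^d\ls\beta_l2^{lq}\,2^{-\kappa(l-i)} .$$
There are $2(l-i)+1$ values of $m$ for each $i$, so (E2) costs $\ls\beta_l2^{lq}$
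in total. For an index $j$ in (E3), Lemma 6 and Lemma 7(a) with
$\delta^N=2^{-(l-j)}$ give the cost $\ls2^{(l-j)(d+d/N)}\rank E_j$. Hence the
numbers $y_l=\beta_l^{-1}2^{-lq}\rank E_l$ satisfy
$$y_l\le C_1+C_2\sum_{j\le l-k_0}2^{-\kappa(l-j)}y_j ,$$
with $C_1,C_2$ independent of $k_0$. Fix $k_0$ such that
$C_2\sum_{i\ge k_0}2^{-\kappa i}\le\frac12$. By induction $y_l\le2C_1$, and so
\begin{equation}\label{rankQ}
\rank Q_l\ls\beta_l2^{lq}.
\end{equation}

Put $Z_l=1-Q_l$ and $\gT_l=Z_l-Z_{l+1}=Q_{l+1}-Q_l$. By (E1) and Lemma 6,
$Z_l\xi_i=0$ for $l\ge i$. In particular $Z_l\to0$ strongly. We claim that, for
$s\in S$ and $\xi\in\cH$,
\begin{equation}\label{square}
\sum_l\Big(\|\gT_l\xi\|^2+4^l\|(\nabla_s\gT_l)\xi\|^2+
4^l\|Z_l(\nabla_s\Phi)\xi\|^2\Big)\ls\|\xi\|^2 .
\end{equation}
For bounded operators $w_l$, the column $\xi\mapsto(w_l\xi)_l$ has squared norm
at most $\sup_l\sum_j\|w_lw_j^*\|$, by the Schur test applied to the matrix
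$(w_lw_j^*)$. By (E3) and Lemma 6,
$$\|\gT_l\gT_j\|+2^{l+j}\|(\nabla_s\gT_l)(\nabla_s\gT_j)\|\ls2^{-(l-j)}
\qquad(j\le l);$$
for $l-j\le k_0$ this follows from $\|Q_l\|'_{2^l}\ls1$ alone. As $\gT_l$ and
$\nabla_s\gT_l$ are self-adjoint, this bounds the first two sums in
(\ref{square}).

For the third, put $u_m=0$ for $m<0$ and write the column as
$$(2^lZ_l\nabla_s\Phi)_l=\sum_{a\in\Z}2^{-a}(Z_lu_{l+a})_l .$$
Fix $a$, and let $j\le l$. Then $\|Z_lu_{l+a}u_{j+a}^*Z_j\|\ls1$. If $l-j\ge2a$,
(E2) with $i=j+a$ and $m=l+a$ improves this to $\ls2^{-3(l-j-a)}$. So the column
$(Z_lu_{l+a})_l$ has norm $\ls(1+a)^{1/2}$ for $a\ge0$, and $\ls2^{3a/2}$ for
$a<0$. These bounds are summable against $2^{-a}$, which proves (\ref{square}).

Let $A$ be the operator of the closed form
$$\|\xi\|^2+\sum_{l\ge0}2^l\|\gT_l\xi\|^2 ,$$
defined wherever the sum is finite. Its domain contains the $\xi_i$. Since
$\|\gT_ls^{-1}\xi\|=\|\gT_l\xi+(\nabla_s\gT_l)\xi\|$, (\ref{square}) and the
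Cauchy--Schwarz inequality give
$$\sum_l2^l\,\Big|\,\|\gT_ls^{-1}\xi\|^2-\|\gT_l\xi\|^2\Big|\ls\|\xi\|^2 .$$
This is (A1). If $\sum_l4^l\|\gT_l\xi\|^2<\infty$, then
$\eta\mapsto\sum_l2^l\langle\gT_l\eta,\gT_l\xi\rangle$ is bounded on $\cH$ by
(\ref{square}), so $\xi\in\dom A$. This applies to the $\xi_i$. By
(\ref{square}) it also applies to every vector in
$\ran\nabla_s\Phi=\ran[\Phi,s]$. So (A2) and (A3) hold for $\Phi$.

Finally, if $Q_k\xi=0$, then $\xi=Z_k\xi=\sum_{l\ge k}\gT_l\xi$, and therefore
$\|\xi\|^2\le2^{1-k}\sum_l2^l\|\gT_l\xi\|^2$. By the min-max principle and
(\ref{rankQ}), $A$ has compact inverse and
$$\cN_A(2^{k-1})\le\rank Q_k\ls\beta_k2^{kq}.$$
Proposition 4 gives a lift $D$ of $\Phi$ with $\cN_D\le\cN_A$. It is $q$-summable
because $\sum_k\beta_k<\infty$, and $\sign D-F=\Phi-F\in\cL^t$. $\square$
\bigskip

{\bf 9.~Remark.} Both theorems hold for even modules, with $D$ odd. In Theorem 2
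take $G_0$ even. In Theorem 3 replace each $e_k$ and $E_l$ by its supremum with
its conjugate under the grading, which at most doubles the rank. Take $f$ odd,
and make $F+W$ invertible by adding an odd symmetry of its kernel; one exists
because the graded index of $F+W$ is zero. The counterexamples are already even.

{\bf 10.~Remark.} Scaling the functions $\phi_k$ to zero shows that the
counterexamples are trivial in $K$-homology. The arguments based on Proposition 1
are unaffected by a direct summand. So the losses they exhibit occur in every
class that contains a module of the given summability.

{\bf 11.~Remark.} Let $1<p<t<\infty$ and $q=p+pd/t>d$. If $F$ is only
$(p,\infty)$-summable, the proof of Theorem 3 goes through with $h_k=1$ and
$\beta_k$ a large constant. It gives a $(q,\infty)$-summable $D$ with
$\sign D-F\in\cL^{(t,\infty)}$.
\bigskip

\small
{\sc References}
\renewcommand{\labelenumi}{[\arabic{enumi}]}
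\begin{enumerate}

\item\label{Bass}
H.~Bass. The degree of polynomial growth of finitely generated nilpotent groups.
{\em Proc. London Math. Soc.} (3) {\bf 25} (1972), 603--614.

\item\label{BS67}
M.~Sh.~Birman and M.~Z.~Solomyak. Piecewise polynomial approximations of
functions of the classes $W_p^\alpha$. {\em Mat. Sb.} {\bf 73} (1967), 331--355.

\item\label{BS03}
M.~Sh.~Birman and M.~Z.~Solomyak. Double operator integrals in a Hilbert space.
{\em Integral Equations Operator Theory} {\bf 47} (2003), 131--168.

\item\label{Connes89}
A.~Connes. Compact metric spaces, Fredholm modules, and hyperfiniteness.
{\em Ergod. Th. \& Dynam. Sys.} {\bf 9} (1989), 207--220.

\item\label{Connes91}
A.~Connes. Caract\`eres de repr\'esentations $\theta$-sommables des groupes
discrets. {\em C. R. Acad. Sci. Paris} {\bf 312}, s\'erie I (1991), 661--666.

\item\label{DGL}
R.~J.~Deeley, M.~Goffeng, and L.~Lorenzo. Finite-summability in the
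noncommutative geometry of crossed products. arXiv:2611.19583 (2026).

\item\label{GRU}
M.~Goffeng, A.~Rennie, and A.~Usachev. Constructing KMS states from
infinite-dimensional spectral triples. arXiv:1811.06923 (2018).

\item\label{Gromov}
M.~Gromov. Groups of polynomial growth and expanding maps.
{\em Publ. Math. IH\'ES} {\bf 53} (1981), 53--78.

\item\label{Guivarch}
Y.~Guivarc'h. Croissance polynomiale et p\'eriodes des fonctions harmoniques.
{\em Bull. Soc. Math. France} {\bf 101} (1973), 333--379.

\item\label{SWW}
E.~Schrohe, M.~Walze, and J.-M.~Warzecha. Construction de triplets spectraux \`a
partir de modules de Fredholm. {\em C. R. Acad. Sci. Paris} {\bf 326}, s\'erie I
(1998), 1195--1199. arXiv:math/9805063.

\item\label{Voiculescu90}
D.~Voiculescu. On the existence of quasicentral approximate units relative to
normed ideals. Part I. {\em J. Funct. Anal.} {\bf 91} (1990), 1--36.
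\end{enumerate}
\end{document}
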